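\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\rk}{rk}
\newcommand{\heck}{\mathbf{H}}
\newcommand{\kl}[1]{\underline{H}_{#1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\title{Braids which are almost trivial \\ in the Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $2$-braid group is faithful in type $A$. It is not known whether its
decategorification, the map from the braid group to the Hecke algebra, is
injective. We do not settle this question, but we show that the map is
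exponentially close to having a kernel. For $n\geqslant 5$ there is a
non-trivial braid on $n$ strands which, in every finite dimensional module over
the Hecke algebra, is the identity on a subspace of relative codimension at most
$\sqrt{n}\,(11/12)^{\lfloor (n-1)/4\rfloor}$. The same braid works for every
field and every value of the parameter. It fixes all but an exponentially small
proportion of the Kazhdan-Lusztig basis.
\end{abstract}

\section{Introduction}

Rouquier \cite{Ro} attaches to each braid $\beta$ a complex $F_\beta$ of Soergel
bimodules. In finite type this complex determines the braid. This is due to
Khovanov and Seidel in type $A$ (see \cite{KS}), to Brav and Thomas in
simply-laced type (see \cite{BT}) and to Jensen in general (see \cite{Je}).
Jensen recovers the Garside normal form from the action on a single categorified
cell module. He points out that in type $A$ the decategorified module is the
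Burau representation, which has a kernel.

It is natural to ask how much is lost if one decategorifies all cells at once.
The class of $F_\beta$ in the Grothendieck group is the image $\Psi(\beta)$ of
$\beta$ in the Hecke algebra, and the question whether $\Psi$ is injective goes
back to Jones \cite{Jo}. The answer is positive for $n\leqslant 3$ strands, and
for $n=4$ by the recent preprint \cite{BBB}, because the Burau representation is
faithful. By work of Moody, Long and Paton, and Bigelow (see \cite{Mo, LP, Bi})
the Burau representation is unfaithful for $n\geqslant 5$, and the question is
open. One could hope that this is an accident of a few small modules: the
exterior powers of the Burau representation account for less than $4^n$ of the
$n!$ dimensions of the Hecke algebra.

We show that the accident affects every module. Set
\[ k=\Bigl\lfloor\frac{n-1}{4}\Bigr\rfloor \qquad\text{and}\qquad
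   \varepsilon_n=\sqrt{n}\,\Bigl(\frac{11}{12}\Bigr)^{k}. \]
Our main result (see Theorem~\ref{thmMain}) gives a braid $\beta\neq 1$ on $n$
strands such that
\[ \rk_V(\Psi(\beta)-1)\leqslant \varepsilon_n\dim V \]
for all finite dimensional modules $V$ over all specializations of the Hecke
algebra to a field. By comparison, no eigenspace of a standard generator on the
generic regular representation has more than half the total dimension. For the
$2$-braid group the result means that, although $F_\beta$ is non-trivial, it
fixes the class of almost every indecomposable Soergel bimodule (see
Corollary~\ref{corKL}). This falls short of producing an element of the kernel
of $\Psi$, and Remark~\ref{remLimit} explains where the method stops.

The closest earlier work is Bigelow's kernel element, which is our starting
point, and Long's paper \cite{Lo}, where commutators are used to intersect the
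kernels of several representations. We intersect fixed subspaces inside one
representation instead. This is possible because the subspaces in question are
cut out by commuting idempotents. The iterated commutators we use are the usual
ones from the construction of Brunnian links, and the passage to the
point-pushing subgroup also appears in \cite{BBB}. That $\Psi$ acquires a kernel
at roots of unity is well known.

\subsection{Structure of the paper}
\begin{description}
\item[Sections \ref{secHecke} and \ref{secBraid}] We fix notation and state the
  known results which we use.
\item[Section \ref{secFive}] We choose a suitable element in the kernel of the
  Burau representation on five strands.
\item[Section \ref{secBlocks}] We combine $k$ copies of it into a braid with a
  large fixed space.
\item[Section \ref{secChar}] We bound the codimension of this space, uniformly in
  the module.
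\item[Section \ref{secMain}] We prove the main theorem and draw consequences.
\end{description}

\subsection{The Hecke algebra and its modules}
\label{secHecke}

Let $S_n$ be the symmetric group with simple reflections $s_1,\dots,s_{n-1}$, and
let $\heck_n$ be its Hecke algebra over $\Z[v,v^{-1}]$. We use the normalization
of \cite{Je}, so the standard generators satisfy
\[ (H_s-v^{-1})(H_s+v)=0. \]
Write $\mathcal{L}(w)$ for the left descent set of $w\in S_n$ and $\kl{w}$ for
the Kazhdan-Lusztig basis element. By \cite{KL} we have
\begin{equation}\label{eqnKL}
   H_s\kl{w}=v^{-1}\kl{w}\qquad\text{for all } s\in\mathcal{L}(w).
\end{equation}

A \emph{specialization} is a ring homomorphism from $\Z[v,v^{-1}]$ to a field
$\kk$. We denote the resulting $\kk$-algebra by $\heck_n(\kk)$ and set
$q=v^{-2}\in\kk$. Let $e$ be the least positive integer with
$1+q+\dots+q^{e-1}=0$, or $e=\infty$ if there is none. For each partition
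$\lambda$ of $n$ there is a Specht module $S^\lambda$, which is free over
$\Z[v,v^{-1}]$. A \emph{hook} is a partition of the form $(n-j,1^j)$.

\begin{prop}[see \cite{Ma, GP, Ja}]\label{propFacts}
Fix a specialization.
\begin{enumerate}
\item[(i)] If $e>n$, then $\heck_n(\kk)$ and its parabolic subalgebras are split
  semisimple. The simple $\heck_n(\kk)$-modules are the specialized Specht
  modules. Their dimensions, and the multiplicities in their restrictions to
  parabolic subalgebras, are the same as for $\C S_n$.
\item[(ii)] If $q=-1$, then every simple $\heck_5(\kk)$-module is a composition
  factor of a specialized Specht module indexed by a hook.
\end{enumerate}
\end{prop}

Part (ii) is read off from the decomposition matrices for $e=2$ and $n=5$ in
\cite{Ja}. In every characteristic the simple modules are $D^{(5)}$, $D^{(4,1)}$
and $D^{(3,2)}$, and they occur in $S^{(5)}$, $S^{(4,1)}$ and $S^{(3,1,1)}$
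respectively.

For an element $h$ acting on a finite dimensional vector space $V$ we write
$\rk_V(h)=\dim hV$.

\subsection{Braid groups and the Burau representation}
\label{secBraid}

Let $Br_n$ be the braid group with generators $\sigma_1,\dots,\sigma_{n-1}$, and
let $\Psi\colon Br_n\to\heck_n^{\times}$ send $\sigma_i$ to $H_{s_i}$. We use the
same letter for the specializations of $\Psi$. For $1\leqslant j<n$ set
\[ x_j=(\sigma_{n-1}\cdots\sigma_{j+1})\,\sigma_j^2\,
       (\sigma_{n-1}\cdots\sigma_{j+1})^{-1}. \]
The following facts are classical (see \cite[Chapter 1]{KT}). The $x_j$ freely
generate the \emph{point-pushing subgroup} $\Pi_n$, and the pure braid group
decomposes as $P_n=\Pi_n\rtimes P_{n-1}$. The conjugation action of $Br_{n-1}$ on
$\Pi_n$ is Artin's action. It is faithful and fixes $z=x_1x_2\cdots x_{n-1}$. The
full twist $\Delta_n^2=z\Delta_{n-1}^2$ is central in $Br_n$.

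\begin{thm}[\cite{Bi}]\label{thmBigelow}
The reduced Burau representation of $Br_5$ has a non-trivial kernel.
\end{thm}

Denote this kernel by $K_0$. Setting the Burau parameter to $1$ shows that
$K_0\subseteq P_5$. Taking determinants shows that its elements have exponent
sum zero. Over $\Q(v)$ the Specht modules indexed by hooks are, up to characters
of the braid group, the exterior powers of the reduced Burau representation (see
\cite{Jo}). As Specht modules are free over $\Z[v,v^{-1}]$, we obtain:

\begin{lem}\label{lemHooks}
$K_0$ acts trivially on every specialization of a Specht module of $\heck_5$
indexed by a hook.
\end{lem}

\section{A braid on five strands}
\label{secFive}

From now on fix $n\geqslant 5$. In this section $x_1,\dots,x_4$ denote the free
generators of $\Pi_5$.

\begin{lem}\label{lemK}
The group $K=K_0\cap\Pi_5$ is a non-trivial normal subgroup of $\Pi_5$.
\end{lem}
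\begin{proof}
Both $K_0$ and $\Pi_5$ are normal in $P_5$, so $K$ is normal and contains
$[K_0,\Pi_5]$. By Theorem~\ref{thmBigelow} it suffices to show that an element
$g\in K_0$ centralizing $\Pi_5$ is trivial.

Write $g=fb$ with $f\in\Pi_5$ and $b\in P_4$. As $g$ and $b$ commute with $z$, so
does $f$. Since $z$ belongs to a basis of the free group $\Pi_5$, we get $f=z^m$
for some $m\in\Z$. Then $g\Delta_5^{-2m}$ lies in $P_4$ and centralizes $\Pi_5$,
so it is trivial. Comparing exponent sums gives $m=0$, hence $g=1$.
\end{proof}

A non-trivial normal subgroup of a non-abelian free group is itself non-abelian
and free. Hence the seventh derived subgroup $K^{(7)}$ is non-trivial. It is
normal in $\Pi_5$. Choose $1\neq u_0\in K^{(7)}$ and set
\[ u=[u_0,\,x_1^{n!}]\in K^{(7)}. \]
The centralizer of $x_1^{n!}$ in $\Pi_5$ is generated by $x_1$ and meets the
commutator subgroup trivially. Therefore $u\neq 1$.

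If $e>4$, let $E\in\heck_4(\kk)$ be the sum of the two central idempotents
belonging to the one-dimensional modules, which are indexed by $(4)$ and $(1^4)$.

\begin{prop}\label{propSeed}
For every specialization the following holds in $\heck_5(\kk)$:
\begin{enumerate}
\item[(i)] If $e\leqslant n$, then $\Psi(u)=1$.
\item[(ii)] If $e>n$, then $\Psi(u)E=E$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) We have $q^e=1$. Assume first that $q\neq -1$. Then $v^{-1}$ and $-v$ are
distinct $2e$-th roots of unity, so $H_s^{2e}=1$. As $x_1$ is conjugate to
$\sigma_1^2$ and $e$ divides $n!$, we get $\Psi(x_1^{n!})=1$ and thus
$\Psi(u)=1$.

Now assume that $q=-1$, and let $\mathfrak{r}$ be the Jacobson radical of
$\heck_5(\kk)$. By Proposition~\ref{propFacts}(ii) and Lemma~\ref{lemHooks}, the
group $K$ acts trivially on all simple modules. Hence
$\Psi(K)\subseteq 1+\mathfrak{r}$. A commutator of two elements of
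$1+\mathfrak{r}^a$ lies in $1+\mathfrak{r}^{2a}$, so
$\Psi(u)\in 1+\mathfrak{r}^{128}$. But $\mathfrak{r}^{128}=0$, since the algebra
has dimension $120$.

(ii) The algebra is semisimple, so we may check the identity on simple modules.
On those indexed by hooks, $\Psi(u)$ is the identity by Lemma~\ref{lemHooks}. The
other partitions of $5$ are $(3,2)$ and $(2,2,1)$. They contain neither $(4)$ nor
$(1^4)$, so by the branching rule $E$ acts as zero on the corresponding modules.
\end{proof}

\section{Blocks of four strands}
\label{secBlocks}

Recall that $k=\lfloor(n-1)/4\rfloor$. We divide the first $4k$ strands into
blocks of four and let the last strand serve as the fifth strand of every block.
For $1\leqslant i\leqslant k$ set
\[ J_i=\{4i-3,\,4i-2,\,4i-1\}\qquad\text{and}\qquad
   c_i=\sigma_{n-1}\sigma_{n-2}\cdots\sigma_{4i+1}, \]
where the product is empty if $n=4i+1$. Define a homomorphism
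\[ \varphi_i\colon Br_5\longrightarrow Br_n,\qquad
   \sigma_a\longmapsto c_i\,\sigma_{4(i-1)+a}\,c_i^{-1}. \]
Note that $\varphi_i(\sigma_a)=\sigma_{4(i-1)+a}$ for $a\leqslant 3$. As
$\varphi_i$ is conjugate to a parabolic embedding, it induces a homomorphism
$\heck_5\to\heck_n$, which we also call $\varphi_i$. Set $u_i=\varphi_i(u)$.

\begin{lem}\label{lemBlocks}
\begin{enumerate}
\item[(i)] For $i\neq j$ the image of $\varphi_i$ commutes with $\sigma_m$ for
  all $m\in J_j$.
\item[(ii)] The braids $u_1,\dots,u_k$ freely generate a subgroup $U$ of $\Pi_n$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $j<i$, then $m\leqslant 4i-5$, while the image of $\varphi_i$ only
involves generators of index at least $4i-3$. If $j>i$, then
$4i+1\leqslant m\leqslant n-2$, and the braid relations give
$c_i^{-1}\sigma_mc_i=\sigma_{m+1}$. This element commutes with
$\sigma_{4i-3},\dots,\sigma_{4i}$.

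(ii) By definition $\varphi_i$ maps the four free generators of $\Pi_5$ to the
free generators $x_{4i-3},\dots,x_{4i}$ of $\Pi_n$. So the $u_i$ are non-trivial
elements of distinct factors in a free product decomposition of $\Pi_n$.
\end{proof}

\begin{defn}\label{defN}
Let $N_i$ be the normal closure of $u_i$ in $U$, and set
$N=N_1\cap\dots\cap N_k$.
\end{defn}

The iterated commutator $[\cdots[[u_1,u_2],u_3],\dots,u_k]$ lies in $N$. It is
non-trivial by Lemma~\ref{lemBlocks}(ii), so $N\neq 1$.

If $e>n$, set $E_i=\varphi_i(E)\in\heck_n(\kk)$. This idempotent lies in the
parabolic subalgebra generated by the $H_{s_m}$ with $m\in J_i$. Hence the $E_i$
commute, and
\[ Q=(1-E_1)(1-E_2)\cdots(1-E_k) \]
is an idempotent.

\begin{prop}\label{propSupport}
Let $\beta\in N$. For every specialization the following holds in $\heck_n(\kk)$:
\begin{enumerate}
\item[(i)] If $e\leqslant n$, then $\Psi(\beta)=1$.
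\item[(ii)] If $e>n$, then $\Psi(\beta)E_i=E_i$ for all $i$, and
  $\Psi(\beta)-1=(\Psi(\beta)-1)Q$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) follows from Proposition~\ref{propSeed}(i), as $\Psi(u_i)=1$ for all
$i$.

For (ii) consider the right ideal $M_i=E_i\heck_n(\kk)$. By
Proposition~\ref{propSeed}(ii), left multiplication by $\Psi(u_i)$ is the
identity on $M_i$. For $j\neq i$ the elements $\Psi(u_j)^{\pm1}$ commute with
$E_i$ by Lemma~\ref{lemBlocks}(i), so they preserve $M_i$. Thus $U$ acts on
$M_i$, and the kernel of this action is a normal subgroup containing $u_i$. It
therefore contains $\beta$, which gives $(\Psi(\beta)-1)E_i=0$. The last identity
follows by multiplying out $Q$.
\end{proof}

\section{A character estimate}
\label{secChar}

It remains to bound the rank of $Q$. We first do this for the symmetric group. In
this section $E_i\in\C S_{4k}$ denotes the sum of the symmetrizer and the
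antisymmetrizer on the letters $4i-3,\dots,4i$. In other words, $E_i$ is the
average over the alternating group on these letters.

\begin{lem}\label{lemOneStep}
Let $V$ be a finite dimensional complex representation of $S_{4j}$. Then
\[ \rk_V(1-E_j)\leqslant\frac{11}{12}\cdot\frac{2j}{2j-1}\cdot\dim V. \]
\end{lem}
\begin{proof}
Assume $V\neq0$, set $m=4j$, and let $\chi$ be the character of $V$ divided by
$\dim V$. Let $a$ be the value of $\chi$ on a $3$-cycle and $b$ its value on a
product of two disjoint transpositions. Counting the elements of the alternating
group on four letters gives
\[ \chi(E_j)=\frac{1+8a+3b}{12}. \]
The elements
\[ X=\sum_{r=1}^{m-1}(r,m)\qquad\text{and}\qquad Y=\sum_{r=1}^{m/2}(2r-1,2r) \]
are self-adjoint for an invariant inner product on $V$. Hence
\begin{align*}
   0\leqslant\chi(X^2)&=(m-1)+(m-1)(m-2)\,a,\\
   0\leqslant\chi(Y^2)&=\tfrac m2+\tfrac m2\bigl(\tfrac m2-1\bigr)\,b.
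\end{align*}
So $a\geqslant-1/(m-2)$ and $b\geqslant-2/(m-2)$. It follows that
\[ \chi(1-E_j)\leqslant\frac{11}{12}\Bigl(1+\frac{14}{11(m-2)}\Bigr)
   \leqslant\frac{11}{12}\Bigl(1+\frac{2}{m-2}\Bigr)
   =\frac{11}{12}\cdot\frac{2j}{2j-1}. \]
The rank of an idempotent equals its trace, and the claim follows.
\end{proof}

\begin{prop}\label{propRank}
Let $V$ be a finite dimensional complex representation of $S_{4k}$. Then
\[ \rk_V\bigl((1-E_1)\cdots(1-E_k)\bigr)\leqslant
   2\sqrt{k}\,\Bigl(\frac{11}{12}\Bigr)^k\dim V. \]
\end{prop}
\begin{proof}
Set $V_k=V$ and $V_{j-1}=(1-E_j)V_j$. As $E_j$ commutes with $S_{4(j-1)}$, the
space $V_{j-1}$ is a representation of $S_{4(j-1)}$. So
Lemma~\ref{lemOneStep} applies at every step, and
\[ \dim V_0\leqslant\Bigl(\frac{11}{12}\Bigr)^k\,
   \prod_{j=1}^{k}\frac{2j}{2j-1}\cdot\dim V. \]
For $j\geqslant2$ we have $\bigl(\tfrac{2j}{2j-1}\bigr)^2\leqslant\tfrac{j}{j-1}$.
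Hence the product is at most $2\sqrt k$.
\end{proof}

\section{Main results}
\label{secMain}

\begin{thm}\label{thmMain}
Let $n\geqslant5$ and $k=\lfloor(n-1)/4\rfloor$. There is a non-trivial subgroup
$N$ of the pure braid group on $n$ strands with the following property. For every
$\beta\in N$, every specialization $\Z[v,v^{-1}]\to\kk$ and every finite
dimensional $\heck_n(\kk)$-module $V$ we have
\[ \rk_V(\Psi(\beta)-1)\leqslant\sqrt n\,\Bigl(\frac{11}{12}\Bigr)^k\dim V. \]
For the regular representation the factor $\sqrt n$ may be omitted.
\end{thm}
\begin{proof}
Take the group $N$ of Definition~\ref{defN}. If $e\leqslant n$, the rank is zero
by Proposition~\ref{propSupport}(i).

Assume $e>n$. By Proposition~\ref{propSupport}(ii) the rank is at most
$\rk_V(Q)$. Now $Q$ is a central idempotent of the parabolic subalgebra
$\heck_4(\kk)^{\otimes k}$. It projects onto those simple constituents in which no
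tensor factor is one-dimensional. By Proposition~\ref{propFacts}(i), $V$ is a
direct sum of Specht modules, and $\rk_V(Q)$ may be computed in the corresponding
complex representation of $S_n$. Restrict this representation to $S_{4k}$ and
apply Proposition~\ref{propRank}. As $2\sqrt k\leqslant\sqrt n$, we get the first
claim.

The regular representation is free over $\heck_4(\kk)^{\otimes k}$, and $1-E$ has
rank $22$ on the $24$-dimensional algebra $\heck_4(\kk)$. This gives the second
claim.
\end{proof}

Let $B_w$ denote the indecomposable Soergel bimodule indexed by $w\in S_n$, taken
over $\mathbb{R}$ as in \cite{Je}. Its class in the Grothendieck group is
$\kl{w}$.

\begin{cor}\label{corKL}
Let $1\neq\beta\in N$. The Rouquier complex $F_\beta$ is not isomorphic to the
monoidal unit, but the equality
\[ [F_\beta\otimes B_w]=[B_w] \]
holds for all $w\in S_n$ with at most $(23/24)^k\,n!$ exceptions.
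\end{cor}
\begin{proof}
The first statement is the faithfulness of the $2$-braid group in type $A$ (see
\cite{KS, Je}). For the second we work over $\Q(v)$. Suppose that for some $i$
the set $\mathcal{L}(w)$ contains $s_m$ for all $m\in J_i$. Then
$E_i\kl{w}=\kl{w}$ by \eqref{eqnKL}, so $\Psi(\beta)\kl{w}=\kl{w}$ by
Proposition~\ref{propSupport}(ii).

To count the other elements, write $w=xy$ with $x$ in the parabolic subgroup
$(S_4)^k$ and $y$ minimal in $(S_4)^kw$. The condition for $i$ says that the
$i$-th component of $x$ is the longest element of $S_4$. The proportion of
elements for which this fails for all $i$ is $(23/24)^k$.
\end{proof}

The braids in $N$ are adapted to the chosen blocks, but the phenomenon is not
confined to them. Recall that a pure braid is \emph{Brunnian} if it becomes
trivial when any one strand is removed.

\begin{cor}
Every non-trivial normal subgroup $G$ of $\Pi_n$ contains a braid $\gamma\neq1$
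with $\rk_V(\Psi(\gamma)-1)\leqslant2\varepsilon_n\dim V$ for all modules $V$ as
in Theorem~\ref{thmMain}. In particular there is a Brunnian braid with this
property.
\end{cor}
\begin{proof}
Let $1\neq\beta\in N$. Its centralizer in the free group $\Pi_n$ is cyclic, while
$G$ is non-abelian. So there is $g\in G$ with
$\gamma=\beta\cdot g\beta^{-1}g^{-1}\neq1$, and $\gamma$ lies in $G$. Each of the
two factors fixes a subspace of codimension at most $\varepsilon_n\dim V$, and
$\gamma$ fixes their intersection. Finally, the Brunnian braids form a
non-trivial normal subgroup of $\Pi_n$.
\end{proof}

The next result applies to the positive Markov traces at roots of unity (see
\cite{Jo, We}), at all levels simultaneously.

\begin{cor}
Let $\beta\in N$. Let $\pi$ be a representation of $Br_n$ by unitary elements of
a finite dimensional $C^*$-algebra which factors through some $\heck_n(\C)$, and
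let $\tau$ be a tracial state on this algebra. Then
\[ |\tau(\pi(\beta\gamma))-\tau(\pi(\gamma))|\leqslant2\varepsilon_n
   \qquad\text{for all }\gamma\in Br_n. \]
\end{cor}
\begin{proof}
The state $\tau$ is a convex combination of the normalized traces on the simple
modules $V$ of the $C^*$-algebra. On each of them $(\pi(\beta)-1)\pi(\gamma)$ has
norm at most $2$ and rank at most $\varepsilon_n\dim V$.
\end{proof}

\begin{remark}
Standard parabolic subgroups of generalized braid groups are the braid groups of
the corresponding subdiagrams (see \cite{vdL}). By restriction, the first estimate
in Theorem~\ref{thmMain} thus holds for every Coxeter system with a parabolic
subgroup of type $A_{n-1}$. This covers the classical finite and affine types of
large rank.
\end{remark}

\begin{remark}\label{remLimit}
To obtain an element of the kernel of $\Psi$ in this way one would need $Q=0$.
This fails because Proposition~\ref{propSeed}(ii) controls only two of the five
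simple modules of $\heck_4$. The other three are contained in $S^{(3,2)}$ or
$S^{(2,2,1)}$, and we have no information on the action of $K_0$ on these two
modules. The injectivity of $\Psi$ for $n\geqslant5$ remains open.
\end{remark}

\end{document}
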